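\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\el}{\mathrm{L}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Thy}{\mathrm{Th}}
\newcommand{\Rk}{\mathit{Rk}}
\newcommand{\In}{\mathit{In}}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{\Large Axiomatisable first-order temporal and modal logics\\ of countable frames are elementary}
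\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of Kripke frames defined by a recursive first-order theory has a recursively axiomatisable first-order modal logic. We prove a converse. If the constant-domain modal, temporal or superintuitionistic predicate logic of a class of countable frames is recursively axiomatisable, then the class of all its frames is defined by a recursive first-order theory. A countable flow of time has an axiomatisable first-order temporal logic exactly when it is recursively saturated and has a decidable theory. For flows of any cardinality, axiomatisability forces the propositional fragment to be determined by an elementary class, and Scott's theorem on real time is a special case of this. Two examples show that the main theorem fails for uncountable frames and for expanding domains.
\end{abstract}

\section{Introduction}

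A class of Kripke frames is \emph{elementary} if it consists of the models of a set of first-order sentences. When that set is recursive, the first-order modal formulas valid in the class can be recursively enumerated by translating them into classical logic. For example, the first-order temporal logic of the rational time flow $(\Q,<)$ is axiomatisable, since it is the logic of all dense linear orders without endpoints.

Away from elementary classes the results are mostly negative. Scott showed that first-order temporal logic over the reals has no recursive axiomatisation (see \cite{GHR}), although its propositional fragment has a finite one \cite{Bull}. There is none over the integers or over any infinite scattered order \cite{GHR}. The quantified version of the G\"odel--L\"ob logic is Kripke incomplete \cite{Mon}, and a class of finite posets has an axiomatisable superintuitionistic predicate logic only if that logic is the logic of a single finite poset \cite{Skv05}. Goldblatt \cite{Gol23} recovered a completeness theorem for real time by giving the quantifiers an ``admissible'' interpretation, and showed that even this is of no help over scattered time.

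Is there one principle behind these failures? Which classes of frames have an axiomatisable first-order logic when the quantifiers keep their usual meaning? Complete answers are known for some families, notably finite posets \cite{Skv05} and G\"odel logics \cite{BPZ}. Rybakov and Shkatov \cite{RS} considered the general question of whether a Kripke complete, recursively enumerable predicate modal logic must be the logic of a first-order definable class. They gave a counterexample for classes defined by a single sentence. They noted that the question can also be asked for classes defined by sets of sentences, and left that version aside.

We answer that version. For constant domains and countable frames the answer is positive in a strong form:
\begin{quote}
\emph{The first-order logic of a class of countable frames is axiomatisable if and only if the class of all frames validating that logic is defined by a recursive set of first-order sentences.}
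\end{quote}
This holds for any finite number of modalities, so in particular for temporal logic, and it holds for superintuitionistic logics. No assumption is made about the shape of the frames or about how the class is presented. It follows that such a logic, if axiomatisable, is strongly complete. It also follows that the usual quantified extension of a propositional modal logic $\el$, with the Barcan formula, can be complete for countable frames only if the frames of $\el$ are first-order definable. In propositional logic, by contrast, even canonicity does not imply first-order definability \cite{Fine}.

The proof combines three older ideas. One is Scott's use of individuals as names for moments of time, as presented in \cite{GHR,Gol23}. The second is the approximation of an existential second-order sentence by finite games, due to Svenonius \cite{Sve} and Vaught \cite{Vau}. The third is the way Trakhtenbrot's theorem is used in Lindstr\"om's second characterisation of first-order logic \cite{Lin}. Suppose $\ph$ is valid in a class of countable frames, but no finite approximation accounts for this. We write a formula saying that a counter-model to $\ph$ can be approximated for as many rounds as there are elements in a certain set $K$. Over the class, $K$ can then have any finite size but cannot be infinite, and this rules out an axiomatisation. An intuitionistic formula cannot require every point to have a name, so that case needs a further argument.

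Sections \ref{sec:logics} and \ref{sec:approx} give the definitions and the approximations, and Section \ref{sec:main} proves the theorem for modal and temporal logics. Section \ref{sec:flows} determines which countable flows of time have axiomatisable logics. It also proves a version of the theorem for flows of arbitrary size, from which Scott's theorem follows. Section \ref{sec:int} treats superintuitionistic logics. The last section shows that the answer to the question above becomes negative if either countability or constancy of domains is dropped.

\section{Logics and frames}\label{sec:logics}

The \emph{modal language} has Boolean connectives, quantifiers, modalities $\Box_1,\dots,\Box_m$ with duals $\lozenge_i$, and denumerably many predicate symbols of each arity. Those of arity $0$ are the propositional letters. Identity, constants and function symbols may be present or absent. If present they are interpreted rigidly.

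A \emph{frame} is a non-empty set $F$ of \emph{points} with binary relations $R_1,\dots,R_m$. A \emph{model} over $F$ has a non-empty universe $U$, the same for all points, and interprets each $n$-ary predicate symbol at each point as a subset of $U^n$. Quantifiers range over $U$, and $\Box_i\psi$ is true at $v$ when $\psi$ is true at every $R_i$-successor of $v$. In the terminology of \cite{Gol23} these are the standard models. A formula is \emph{valid} in $F$ if it is true at all points of all models over $F$ under all assignments. As a formula is valid exactly when its universal closure is, we can work with sentences.

A \emph{flow} is a strict linear order $(T,<)$, regarded as the frame $(T,<,>)$. Its modalities are written $\bG$ and $\bH$, and $\bP$ is the dual of $\bH$.

The \emph{intuitionistic language} has $\bot,\land,\lor,\to,\forall,\exists$ and the same predicate symbols. Its frames are posets, with $R_1$ written $\le$. Its models have a constant universe, atomic formulas remain true on passing to a greater point, and truth is given by Kripke's clauses.

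In either language, $\Log(\CC)$ is the set of formulas valid in all members of a class $\CC$ of frames, and $\Fr(\Lambda)$ is the class of all frames in which all members of $\Lambda$ are valid. $\Thy(\CC)$ is the first-order theory of $\CC$. We call $\Log(\CC)$ \emph{axiomatisable} if it is recursively enumerable, which by Craig's trick is the same as having a recursive set of axioms. ``Countable'' includes ``finite''. Hardness always refers to many-one reducibility, so a $\Pi^0_1$-hard logic is not axiomatisable.

A model can be viewed as a classical structure containing both its points and its individuals, and truth of a formula at a point is then a first-order condition \cite[\S3.12]{GSS}. Thus the classical completeness, compactness and L\"owenheim--Skolem theorems give the following.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(1)]
\item If $\CC$ is defined by a recursively enumerable set of first-order sentences, then $\Log(\CC)$ is axiomatisable.
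\item If $\CC$ is elementary, then $\Log(\CC)$ is strongly complete over $\CC$. That is, if $\Gamma$ and $\Delta$ are sets of formulas and $\bigwedge\Gamma_0\to\bigvee\Delta_0\notin\Log(\CC)$ for all finite $\Gamma_0\sub\Gamma$ and $\Delta_0\sub\Delta$, then some model over a member of $\CC$ has a point and an assignment making all of $\Gamma$ true and all of $\Delta$ false.
\item A sentence that is not valid in $F$ is false at a point of a model with countable universe over a countable elementary subframe of $F$. If $F$ is countable, the subframe can be taken to be $F$. \hfill\qed
\end{enumerate}
\end{lemma}

A \emph{classical sentence} will mean a first-order sentence with identity in a finite relational signature. We use Trakhtenbrot's theorem \cite{Tra} in the form: \emph{the set of classical sentences having no finite model is $\Pi^0_1$-complete.}

\section{Finite approximations}\label{sec:approx}

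Fix a sentence $\ph$ of either language. Everything constructed in this section is computable from $\ph$.

A frame with a chosen point, $(F,w)$, will be regarded as a structure for the signature $\tau=\{R_1,\dots,R_m,O\}$, with $O$ interpreted as $\{w\}$. If $N$ is a structure whose signature contains $\tau$ and a unary symbol $W$, then $W^N$ denotes the $\tau$-structure induced on the interpretation of $W$.

There is a classical sentence $\sigma$ that describes a counter-model to $\ph$. It says that $W$ carries a frame, that the complement of $W$ is the universe of a model over this frame, and that $O$ holds of exactly one point of $W$. For each subformula $\psi(\bar x)$ of $\ph$ it has a symbol $T_\psi(z,\bar x)$, and says that this expresses the truth of $\psi(\bar x)$ at $z$. Finally it says that $T_\ph$ fails at the point satisfying $O$. Constants and function symbols of $\ph$ are represented by their graphs. By adding further relation symbols we put $\sigma$ into the Skolem normal form
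$$
\forall\bar x\,\exists\bar y\,\theta(\bar x,\bar y),\qquad\theta\text{ quantifier-free}.
$$
Let $\rho$ be its signature. If $\ph$ is false at $w$ in a model over $F$, then $\sigma$ has a model $N$ with $W^N=(F,w)$. Conversely, each $N\models\sigma$ gives a model over the frame $W^N$ in which the $T_\psi$ express truth and $\ph$ is false at the chosen point.

Given $(F,w)$, fix an infinite set $X$ disjoint from $F$. A \emph{position} is a finite, possibly empty, $\rho$-structure $p$ with elements from $F\cup X$ such that $W^p$ is the substructure of $(F,w)$ on $p\cap F$. We write $p\sub q$ when $p$ is a substructure of $q$. Every position is \emph{$0$-good}. A position $p$ is \emph{$(k+1)$-good} if
\begin{enumerate}[(a)]
\item for each $v\in F$ there is a $k$-good $q\supseteq p$ whose elements are those of $p$ together with $v$; and
\item for each tuple $\bar a$ from $p$, of the length of $\bar x$, there is a $k$-good $q\supseteq p$ whose elements are those of $p$ together with those of a tuple $\bar b$ such that $q\models\theta(\bar a,\bar b)$.
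\end{enumerate}
By induction on $k$, a $(k+1)$-good position is $k$-good.

List the elements of a position in some order. Whether the position is $k$-good depends only on the isomorphism type of the listed structure and on the tuple of its elements that lie in $F$. Clauses (a) and (b) ask for extensions by boundedly many elements, and these have finitely many types. So by induction on $k$, for each type, $k$-goodness is expressed by a first-order formula about $w$ and that tuple. In particular there is a formula $\gamma_k(z)$ in the first-order language of frames such that
$$
F\models\gamma_k(w)\quad\text{iff}\quad\text{the empty position over $(F,w)$ is $k$-good.}
$$

\begin{lemma}\label{approx}
If $\ph$ is false at $w$ in some model over $F$, then $F\models\gamma_k(w)$ for all $k$. Hence for any $k$, $\ph$ is valid in every frame satisfying $\forall z\,\neg\gamma_k(z)$.
\end{lemma}

\begin{proof}
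Take $N\models\sigma$ with $W^N=(F,w)$. Call a position \emph{realised} if it has an embedding into $N$ that fixes its elements from $F$. A realised position has realised extensions of the shapes required in (a) and (b): copy the relevant finite part of $N$, using new elements of $X$ where necessary. By induction on $k$, every realised position is $k$-good. The empty position is realised.
\end{proof}

Next we describe the whole system of good positions by one classical sentence $\Theta$, in which the numbers $k$ are replaced by the elements of an ordered set. Its signature contains $\tau$, unary symbols $W$ and $K$, binary symbols $\prec$, $\Rk$ and $\In$, and an $(n+1)$-ary symbol $S^*$ for each $n$-ary $S\in\rho$. In a structure $A$ for this signature, an element $p$ codes a $\rho$-structure $[p]$. The elements of $[p]$ are the $a$ with $\In(p,a)$, and $S(\bar a)$ holds in $[p]$ iff $S^*(p,\bar a)$ holds in $A$. The conditions $[p]\sub[q]$ and $[q]\models\exists\bar y\,\theta(\bar a,\bar y)$ are first-order in $A$. We say that $p$ \emph{has rank} $n$ if $n\in K$ and $\Rk(p,n)$; an element may have several ranks. Let $\Theta$ say the following.
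\begin{enumerate}[(i)]
\item $O$ holds of exactly one element of $W$.
\item $K$ is non-empty and linearly ordered by $\prec$, and each element of $K$ that is not least has an immediate predecessor.
\item For each $n\in K$, some element has rank $n$.
\item If $p$ has a rank, then $W^{[p]}$ is the substructure of $W^A$ on $[p]\cap W^A$.
\item If $p$ has rank $n$, and $n'$ is the immediate predecessor of $n$, then
\begin{enumerate}[(a)]
\item for each $x\in W$ there is a $q$ of rank $n'$ with $[p]\sub[q]$ and $x\in[q]$;
\item for each $\bar a$ from $[p]$ there is a $q$ of rank $n'$ with $[p]\sub[q]$ and $[q]\models\exists\bar y\,\theta(\bar a,\bar y)$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{shallow}
If $F\models\gamma_k(w)$, then $\Theta$ has a model $A$ in which $W^A=(F,w)$ and $K$ has $k+1$ elements. If $F\models\gamma_k(w)$ for all $k$, then it has one in which $W^A=(F,w)$ and $K$ has order type $\om$.
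\end{lemma}

\begin{proof}
Let $K$ be $\{0,\dots,k\}$ or $\om$, respectively. Let $A$ be the disjoint union of $F$, $X$, $K$ and the set of positions. Let each position code itself, and have rank $n\in K$ iff it is $n$-good. The empty position witnesses (iii), and the other clauses hold by definition.
\end{proof}

Call a model of $\Theta$ \emph{deep} if some element of $K$ has infinitely many predecessors.

\begin{lemma}\label{deep}
If $A$ is a countable deep model of $\Theta$, then $\sigma$ has a model $N$ with $W^N=W^A$.
\end{lemma}

\begin{proof}
By (ii) there is an infinite sequence $n_0,n_1,\dots$ in $K$ in which each $n_{j+1}$ is the immediate predecessor of $n_j$. A \emph{task} is either an element of $W^A$, or a tuple from $A$ of the length of $\bar x$. There are countably many tasks, and we list them so that each appears infinitely often.

We choose elements $p_j$ of rank $n_j$ with $[p_0]\sub[p_1]\sub\cdots$, starting from (iii). If the $j$-th task is $x\in W^A$, use (v)(a) to get $x\in[p_{j+1}]$. If it is a tuple $\bar a$ lying in $[p_j]$, use (v)(b) to get $[p_{j+1}]\models\exists\bar y\,\theta(\bar a,\bar y)$. Otherwise apply (v)(a) to any element of $W^A$.

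Let $N$ be the union of the chain. It contains all of $W^A$, so $W^N=W^A$ by (iv). Each tuple from $N$ is treated at some stage after its entries have appeared. As $\theta$ is quantifier-free, $N\models\sigma$.
\end{proof}

\section{Axiomatisability over countable frames}\label{sec:main}

In this section and the next we use the modal language. The following lemma connects models of $\Theta$ with validity in a frame.

\begin{lemma}\label{key}
From $\ph$ and a classical sentence $\alpha$ one can compute a sentence $\alpha^\sharp$, in the language of $\ph$, such that the following hold for every frame $F$.
\begin{enumerate}[\rm(1)]
\item If $\Theta\land\alpha$ has a model $A$ with $W^A=(F,w)$ for some $w$, then $\alpha^\sharp$ is not valid in $F$.
\item If $F$ is countable, $\ph$ is valid in $F$, and every model of $\Theta\land\alpha$ is deep, then $\alpha^\sharp$ is valid in $F$.
\end{enumerate}
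\end{lemma}

\begin{proof}
For a classical sentence $\beta$, form $\beta^\circ$ by replacing identity with a new binary symbol $E$, and adding the conjuncts saying that $E$ is a congruence for the symbols of $\beta$. We regard $\beta^\circ$ as a modal sentence without modalities.

Let $n$ be the modal depth of $\ph$. Write $\boxplus\psi$ for the conjunction of all formulas $\Box_{i_1}\cdots\Box_{i_j}\psi$ with $0\le j\le n$. Take a new unary symbol $e$, read as ``is the name of the present point'', and let $\nu$ be the conjunction of the following, for $1\le i\le m$.
\begin{enumerate}[(N1)]
\item $\forall x\,(W(x)\land O(x)\to e(x))$
\item $\boxplus\exists x\,e(x)\ \land\ \forall x\,(\neg W(x)\to\boxplus\neg e(x))$
\item $\forall x\forall y\,\big(\neg E(x,y)\to\boxplus\neg(e(x)\land e(y))\big)$
\item $\forall x\forall y\,\big(W(x)\land W(y)\land R_i(x,y)\to\boxplus(e(x)\to\lozenge_i e(y))\big)$
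\item $\forall x\forall y\,\big(\neg R_i(x,y)\to\boxplus(e(x)\to\neg\lozenge_i e(y))\big)$
\end{enumerate}
Define $\alpha^\sharp$ to be $\neg\big((\Theta\land\alpha)^\circ\land\nu\big)$.

(1) Take the model over $F$ with universe $A$ in which the symbols of $\Theta\land\alpha$ are interpreted at every point as in $A$, $E$ is identity, and $e(x)$ is true at $v$ iff $x=v$. Then $(\Theta\land\alpha)^\circ$ and (N1)--(N5) are true at $w$.

(2) Suppose $\alpha^\sharp$ is not valid in $F$. By Lemma \ref{basic}(3), $(\Theta\land\alpha)^\circ\land\nu$ is true at a point $u$ of some model over $F$ with countable universe. The classical structure at $u$, divided by $E$, is a countable model $A$ of $\Theta\land\alpha$.

Let $v$ be reachable from $u$ in at most $n$ steps. By (N2) and (N3), some individuals satisfy $e$ at $v$, and they all represent the same element of $W^A$. Call this element $h(v)$. By (N1), $h(u)$ is the chosen point of $W^A$. If $v$ is reachable in fewer than $n$ steps, then $h$ maps the $R_i$-successors of $v$ into the $R_i$-successors of $h(v)$ in $W^A$ by (N5), and onto them by (N4).

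By hypothesis $A$ is deep. So Lemma \ref{deep} gives a model $\M'$ over $W^A$ in which $\ph$ is false at $h(u)$. Define a model $\M$ over $F$ with the same universe, constants and functions as $\M'$. Interpret the predicate symbols at $v$ as they are interpreted at $h(v)$ in $\M'$ when $h(v)$ is defined, and arbitrarily otherwise. By induction on formulas, if $v$ is reachable from $u$ in at most $j$ steps and $\psi$ has modal depth at most $n-j$, then under any assignment $\psi$ is true at $v$ in $\M$ iff it is true at $h(v)$ in $\M'$. So $\ph$ is false at $u$ in $\M$, contradicting its validity in $F$.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda=\Log(\CC)$, where $\CC$ is a class of countable frames. Then $\Lambda$ is $\Pi^0_1$-hard or $\Fr(\Lambda)$ is elementary. Moreover the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Lambda$ is axiomatisable.
\item $\Fr(\Lambda)$ is defined by a recursive set of first-order sentences.
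\item $\Lambda$ is the logic of some class of frames defined by a recursive set of first-order sentences.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $\Lambda$ is not $\Pi^0_1$-hard. Given a modal sentence $\ph$ and a classical sentence $\chi$, rename the symbols of $\chi$ so that they do not occur in $\Theta$, and let $\alpha_\chi$ say that $K$ has a greatest element and $\chi$ holds when relativised to $K$. Call $k$ a \emph{bound} for $\ph$ if there is a $\chi$ that has a model with exactly $k+1$ elements and for which $\alpha_\chi^\sharp\in\Lambda$. Here $\alpha_\chi^\sharp$ is formed from $\ph$ and $\alpha_\chi$ by Lemma \ref{key}.

We show that every sentence $\ph\in\Lambda$ has a bound. If $\chi$ has no finite model, then in every model of $\Theta\land\alpha_\chi$ the set $K$ is infinite and has a greatest element, so the model is deep. Applying Lemma \ref{key}(2) to each member of $\CC$ gives
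$$
\chi\text{ has no finite model}\quad\text{implies}\quad\alpha_\chi^\sharp\in\Lambda.
$$
If the converse held for all $\chi$, then $\Lambda$ would be $\Pi^0_1$-hard by Trakhtenbrot's theorem. So $\alpha_\chi^\sharp\in\Lambda$ for some $\chi$ that has a finite model, and $\ph$ has a bound.

Let $\Sigma$ be the set of all sentences $\forall z\,\neg\gamma_k(z)$, where $\gamma_k$ is formed from a sentence $\ph$ for which $k$ is a bound. By Lemma \ref{approx} and what was just shown, every frame satisfying $\Sigma$ validates $\Lambda$.

Conversely, suppose a frame $F$, of any cardinality, does not satisfy $\Sigma$. Then $F\models\gamma_k(w)$ for some $w$, some $\ph$ and some bound $k$ for $\ph$, witnessed by $\chi$ say. Lemma \ref{shallow} gives a model $A$ of $\Theta$ with $W^A=(F,w)$ and $|K|=k+1$. Copying a model of $\chi$ onto $K$ expands $A$ to a model of $\alpha_\chi$. By Lemma \ref{key}(1), the member $\alpha_\chi^\sharp$ of $\Lambda$ is not valid in $F$. So $\Sigma$ defines $\Fr(\Lambda)$, proving the first statement.

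If $\Lambda$ is recursively enumerable, then it is not $\Pi^0_1$-hard, and the relation ``$k$ is a bound for $\ph$'' is recursively enumerable. Hence so is $\Sigma$, which is therefore equivalent to a recursive set. Thus (1) implies (2). As $\CC\sub\Fr(\Lambda)$ we have $\Lambda=\Log(\Fr(\Lambda))$, so (2) implies (3). Lemma \ref{basic}(1) shows that (3) implies (1).
\end{proof}

\begin{corollary}\label{conseq}
Let $\Lambda=\Log(\CC)$ be axiomatisable, where $\CC$ is a class of countable frames.
\begin{enumerate}[\rm(1)]
\item Every ultraproduct of members of $\CC$ validates $\Lambda$.
\item $\Lambda$ is strongly complete over $\Fr(\Lambda)$.
\item The propositional fragment of $\Lambda$ is canonical.
\item If $\Fr(\Lambda)=\Fr(\{\ph\})$ for a sentence $\ph\in\Lambda$, then $\Fr(\Lambda)$ is defined by a single first-order sentence.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) hold because $\Fr(\Lambda)$ is elementary. Part (3) follows by Fine's theorem that the propositional logic of an elementary class is canonical \cite{Fine}. For (4), take a bound $k$ for $\ph$. Frames validating $\Lambda$ satisfy $\forall z\,\neg\gamma_k(z)$, and frames satisfying that sentence validate $\ph$.
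\end{proof}

Part (1) is a practical test. To show that the logic of $\CC$ is not axiomatisable, it is enough to find one formula that is valid in $\CC$ and fails in an ultraproduct of its members. No interpretation of arithmetic has to be supplied. Part (4) applies whenever $\Lambda$ is generated by the substitution instances of finitely many axioms.

For a recursively axiomatised propositional normal logic $\el$, let $\mathrm{QL}$ be the logic generated by the instances of $\el$-theorems, the classical axioms and rules for quantifiers, the Barcan formulas $\forall x\Box_i\psi\to\Box_i\forall x\psi$, necessitation, and the axioms for rigid identity if identity is present. Its frames are the frames of $\el$.

\begin{corollary}\label{QL}
If $\mathrm{QL}$ is the logic of a class of countable frames, then $\Fr(\el)$ is elementary. If $\Fr(\el)$ is closed under elementary subframes but is not elementary, then $\Log(\Fr(\el))$ is not axiomatisable, and so $\mathrm{QL}$ is not the logic of any class of frames.
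\end{corollary}

\begin{proof}
The first statement is a case of the theorem. For the second, Lemma \ref{basic}(3) shows that $\Log(\Fr(\el))$ is the logic of the countable frames of $\el$, and its class of frames is $\Fr(\el)$. If $\mathrm{QL}$ were the logic of some class, it would equal $\Log(\Fr(\el))$.
\end{proof}

The second statement covers, for example, the logics of L\"ob and Grzegorczyk. The first applies even to canonical logics, such as Fine's canonical logic whose frames are not an elementary class \cite{Fine}. For canonical $\el$, admissible models give completeness theorems for quantified extensions over the frames of $\el$ \cite{Gol11}. So those theorems cannot in general be matched by standard models over countable frames.

\section{Flows of time}\label{sec:flows}

Over a flow the naming sentence $\nu$ describes the frame up to isomorphism.

\begin{lemma}\label{name}
From a classical sentence $\beta$ whose signature contains $W$ and $<$, one can compute a temporal sentence $\beta^\dagger$ such that for any flow $T$ and any $t\in T$: $\beta^\dagger$ is true at $t$ in some model over $T$ iff $\beta$ has a model in which $(W,<)$ is isomorphic to $T$.
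\end{lemma}

\begin{proof}
Identify $<$ with $R_1$, and take $R_2$ and $O$ to be new. Let $\beta_1$ be $\beta$ together with the statements that $<$ is a strict linear order on $W$, that $R_2$ is its converse, and that $O$ holds of exactly one element of $W$. Let $\beta^\dagger$ be $\beta_1^\circ\land\nu$, where $\nu$ is formed with $n=1$. A model of $\beta$ gives a model of $\beta^\dagger$ as in Lemma \ref{key}(1). Conversely, if $\beta^\dagger$ is true at $t$, then the map $h$ from the proof of Lemma \ref{key}(2) is defined on all of $T$. It is strictly increasing by (N5). It is onto by (N4), since every element of $W$ is equal to, above or below $h(t)$.
\end{proof}

In particular, adding Until and Since, or any finite set of first-order definable connectives, does not change whether the logic of a class of flows is axiomatisable.

A structure is \emph{recursively saturated} if it realises every finitely satisfiable recursive set of formulas $\{\theta_j(x,\bar a):j<\om\}$, with $\bar a$ a finite tuple of parameters. We need two classical results.
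\begin{itemize}
\item A countable recursively saturated structure in a finite signature satisfies every existential second-order sentence that is consistent with its first-order theory \cite{BS,Res}.
\item If a recursive theory in a finite signature has only infinite models, then its models are exactly the reducts of the models of a single sentence in a larger signature. This is Craig and Vaught's strengthening \cite{CV} of a theorem of Kleene.
\end{itemize}

\begin{theorem}\label{single}
The first-order temporal logic of a countable flow $T$ is axiomatisable iff $T$ is recursively saturated and $\Thy(T)$ is decidable. If $T$ is not recursively saturated, then its logic is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
If $\Log(T)$ is axiomatisable, then by Lemma \ref{name} the complete theory $\Thy(T)$ is recursively enumerable, hence decidable.

Suppose $T$ is recursively saturated. We claim that $\Log(T)$ is the logic of all models of $\Thy(T)$, so that it is axiomatisable if $\Thy(T)$ is decidable. This is clear if $T$ is finite. Let $T$ be infinite, and let $\ph$ fail in some $T'\equiv T$. By Lemma \ref{basic}(3) we can assume that $T'$ and the universe of the counter-model are countable, and so identify that universe with a subset of $T'$. The existence of such a counter-model is an existential second-order statement about $T'$. Therefore it holds of $T$ too, proving the claim.

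Now suppose $T$ is not recursively saturated. Then $T$ is infinite and omits a finitely satisfiable recursive set $\{\theta_j(x,\bar a):j<\om\}$. Put $\eta_l=\theta_0\land\dots\land\theta_l$. With a new symbol $P$, let $\Gamma$ consist of the axioms of infinity, the sentence $\forall\bar y\exists x\,P(x,\bar y)$, and the sentences
$$
\forall\bar y\forall x\,\big(P(x,\bar y)\land\exists x'\eta_l(x',\bar y)\to\eta_l(x,\bar y)\big),\qquad l<\om.
$$
Any finite part of $\Gamma$ holds in an expansion of $T$: for each $\bar y$ choose an $x$ satisfying as many of the relevant $\eta_l$ as possible. So some $T'\equiv T$ expands to a model of $\Gamma$. But $T$ does not. By the Craig--Vaught theorem and Lemma \ref{name}, there is a sentence $\ph$, of the form $\neg\beta^\dagger$, that is valid in $T$ and can be falsified at each point of $T'$. Form $\gamma_k$ and $\Theta$ from this $\ph$. By Lemma \ref{approx}, all the sentences $\forall z\,\gamma_k(z)$ hold in $T'$, and hence in $T$. By Lemma \ref{shallow}, $\Theta$ has a model $A$ in which $W^A$ is $T$ with a chosen point and $K$ has order type $\om$.

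Take any $\Sigma^1_1$ sentence $\exists\bar Y\lambda$ of arithmetic, with $\lambda$ first-order and written with relation symbols. Let $\alpha$ say that $K$ has no greatest element, that two new relations are the graphs of operations on $K$ obeying the recursion equations for addition and multiplication, and that $\lambda$ holds in $K$, with $\bar Y$ as new symbols. If $\exists\bar Y\lambda$ is true, then $A$ expands to a model of $\alpha$, so $\alpha^\sharp\notin\Log(T)$ by Lemma \ref{key}(1). If $\exists\bar Y\lambda$ is false, then $K$ cannot have order type $\om$ in a model of $\Theta\land\alpha$. Every such model is then deep, so $\alpha^\sharp\in\Log(T)$ by Lemma \ref{key}(2). Hence $\Log(T)$ is $\Pi^1_1$-hard.
\end{proof}

For example, replacing each rational by a copy of $\Z$ gives the countable saturated model of the decidable theory $\Thy(\Z)$, so this discrete flow has an axiomatisable logic. In a recursively saturated order every infinite interval can be divided into two infinite intervals, so if the order is infinite it contains a copy of $\Q$. Thus the logic of each countably infinite scattered flow is $\Pi^1_1$-hard. So is that of the non-scattered flow $\Q+\Z$.

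The uncountable flows, including $\R$, are outside the scope of Theorem \ref{main}. For propositional formulas, however, countability is not needed over linear time. We use the familiar division of a linear model into finitely many segments, as in filtration arguments \cite{Seg}. A \emph{gap} in a flow is a cut whose two sides are non-empty, with no greatest element on the left and no least element on the right.

\begin{theorem}\label{linear}
Let $\CC$ be a class of flows of any cardinalities such that $\Log(\CC)$ is not $\Pi^0_1$-hard. Then every propositional formula valid in $\CC$ is valid in all models of $\Thy(\CC)$.
\end{theorem}

\begin{proof}
Let a propositional formula $\ph$ be false at a point $t_0$ of a model over $T'\models\Thy(\CC)$. We will falsify $\ph$ over a member of $\CC$.

Each subformula $\bG\psi$ of $\ph$ is true on a final segment of $T'$, and each subformula $\bH\psi$ on an initial segment. So $T'$ divides into finitely many maximal convex sets on which all these subformulas have constant truth values. From each such set split off, as singletons, its least and greatest elements if it has them, and $t_0$ if it contains $t_0$. Call these singletons \emph{marked}, and call the remaining non-empty convex parts \emph{inner}. This gives a partition $A_0<\dots<A_r$ of $T'$. A point of an inner piece has both earlier and later points in its maximal convex set. Hence, for subformulas of $\ph$,
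\begin{equation}\label{inner}
\text{if $\bG\psi$ or $\bH\psi$ is true on an inner piece, then $\psi$ is true throughout that piece.}
\end{equation}

Say that a flow $T$ \emph{matches} if it has a partition $B_0<\dots<B_r$ into non-empty convex sets such that $B_i$ has a least element iff $A_i$ has, $B_i$ has a greatest element iff $A_i$ has, and $B_i$ is a singleton when $A_i$ is marked. We show first that $\ph$ is not valid in a matching flow.

The \emph{type} of a point of $T'$ is the set of subformulas of $\ph$ true there. Choose $f:T\to T'$ mapping each $B_i$ into $A_i$, such that if $B_i$ has no greatest element then each type occurring in $A_i$ is the type of $f(t)$ for cofinally many $t\in B_i$, and dually if $B_i$ has no least element. This is possible because an order with no greatest element can be partitioned into any finite number of cofinal subsets, and the two sides of a point of $B_i$ can be treated separately. Give each $t$ the valuation of $f(t)$. We show by induction that each subformula has the same truth value at $t$ as at $f(t)$. The Boolean cases are immediate, and by symmetry it is enough to treat $\bG\psi$. Let $t\in B_i$.

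Suppose $\bG\psi$ is true on $A_i$, and $s>t$. If $s\notin B_i$, then $f(s)>f(t)$, so $\psi$ is true at $f(s)$. If $s\in B_i$, then $A_i$ is inner, and $\psi$ is true at $f(s)$ by \eqref{inner}. So $\bG\psi$ is true at $t$.

Suppose $\bG\psi$ is false on $A_i$. Let $j\ge i$ be greatest such that $\psi$ is false somewhere in $A_j$. If $A_j$ has no greatest element, then $\psi$ is false cofinally in $B_j$, hence at a point later than $t$. If $A_j$ has a greatest element, then $\bG\psi$ is true there, and so on all of $A_j$. Then $j>i$, and $A_j$ is marked by \eqref{inner}. So $\psi$ is false at the one point of $B_j$. In both cases $\bG\psi$ is false at $t$. This completes the induction. As $\{t_0\}$ is marked, $t_0$ is in the range of $f$, and $\ph$ is not valid in $T$.

It remains to find a matching flow in $\CC$. Call $i<r$ a \emph{gap index} if the cut between $A_i$ and $A_{i+1}$ is a gap. Let $\delta(x_0,\dots,x_r)$ say the following.
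\begin{itemize}
\item $x_0<\dots<x_r$.
\item There is a least element iff $A_0$ has one, and it is $x_0$ if $A_0$ is marked. Dually for $A_r$ and $x_r$.
\item For each $i<r$ that is not a gap index, there is a cut separating $x_i$ from $x_{i+1}$ as follows. Its left side has a greatest element iff $A_i$ has, and this is $x_i$ if $A_i$ is marked. Its right side has a least element iff $A_{i+1}$ has, and this is $x_{i+1}$ if $A_{i+1}$ is marked.
\end{itemize}
The cuts mentioned are determined by points, so $\delta$ is first-order. A flow matches if it has points satisfying $\delta$ with a gap between $x_i$ and $x_{i+1}$ for every gap index $i$.

Any points $x_i\in A_i$ satisfy $\delta$ in $T'$, and the interval $(x_i,x_{i+1})$ is infinite for each gap index $i$. Since $T'\models\Thy(\CC)$, for each $k$ some member of $\CC$ has points satisfying $\delta$ for which all these intervals have at least $k$ elements.

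For a classical sentence $\chi$ in new symbols, let $\beta_\chi$ say the following.
\begin{itemize}
\item $(K,\prec)$ is a linear order with endpoints in which each element but the greatest has an immediate successor, and $\chi$ holds when relativised to $K$.
\item There are $x_0,\dots,x_r$ satisfying $\delta$ in $(W,<)$ such that for each gap index $i$, a new relation is the graph of a strictly increasing map $g_i:K\to(x_i,x_{i+1})$.
\item For each such $i$ and each $t\in W$, the set $\{n\in K:g_i(n)<t\}$ is empty or has a greatest element.
\end{itemize}
The last condition is automatic when $K$ is finite. So if $\chi$ has a finite model, then $\neg\beta_\chi^\dagger\notin\Log(\CC)$. As $\Log(\CC)$ is not $\Pi^0_1$-hard, the converse fails for some $\chi$. Hence $\beta_\chi$ has a model in which $K$ is infinite and $(W,<)$ is a flow $T\in\CC$.

Let $K_0$ be the initial segment of $K$ of order type $\om$. For a gap index $i$, put
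$$
Z=\{t\in T:t<g_i(n)\text{ for some }n\in K_0\}.
$$
Then $Z$ contains $x_i$ but not $x_{i+1}$, and has no greatest element. If its complement had a least element $t$, then $\{n\in K:g_i(n)<t\}$ would be $K_0$, which has no greatest element. So $Z$ determines a gap between $x_i$ and $x_{i+1}$. Therefore $T$ matches.
\end{proof}

\begin{corollary}\label{tense}
Let $\CC$ be the class of all flows that validate a given propositional temporal formula. Then $\Log(\CC)$ is axiomatisable iff $\CC$ is defined by a first-order sentence.
\end{corollary}

\begin{proof}
If $\Log(\CC)$ is axiomatisable, then the formula is valid in all models of $\Thy(\CC)$ by the theorem. By compactness, a single sentence of $\Thy(\CC)$ implies its validity, and this sentence defines $\CC$ among flows. The converse is Lemma \ref{basic}(1).
\end{proof}

Scott's theorem is an instance of Theorem \ref{linear}. Write $\Box\psi$ for $\bH\psi\land\psi\land\bG\psi$. The formula
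$$
\Box(\bG p\to\bP\bG p)\to(\bG p\to\bH p)
$$
is valid in every Dedekind complete flow, and fails when $p$ is true exactly to the right of a gap. Any infinite $\om_1$-saturated flow has a gap. So no class of Dedekind complete flows with an infinite member has an axiomatisable logic. For real time the only facts used are that $\R\equiv\Q$ and that one propositional formula distinguishes them.

\section{Superintuitionistic logics}\label{sec:int}

The proof of Theorem \ref{main} used the modal language only through Lemma \ref{key}. We now prove that lemma for the intuitionistic language. The sentence $\nu$ is not available, since ``$x$ names the present point'' does not remain true at greater points. Instead we locate each point $v$ between a set $I_v$ of names below it and a set $J_v$ of names above it. These two sets need not meet. The counter-model is then built so that $I_v$ and $J_v$ settle the truth value of every relevant formula.

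\begin{lemma}\label{keyint}
Lemma \ref{key} holds for the intuitionistic language.
\end{lemma}

\begin{proof}
For each subformula $\psi$ of $\ph$, let $S_\psi(x;p,n,\bar a)$ be a formula without identity, in the signature of $\Theta$, that says:
\begin{quote}
there is a $q$ of rank $n$ such that $[p]\sub[q]$, the elements $x,\bar a$ belong to $[q]$, and $[q]\models T_\psi(x,\bar a)$.
\end{quote}
Let $\mathit{Dec}$ be the conjunction of the sentences $\forall\bar x(P(\bar x)\lor\neg P(\bar x))$ for all symbols $P$ in the signature of $(\Theta\land\alpha)^\circ$. Take new unary symbols $e$ and $d$, read as ``has been reached'' and ``can no longer be reached''. With $x$ and $y$ relativised to $W$, let $\mu$ be the conjunction of the following, the last being taken for every subformula $\psi$.
\begin{enumerate}[(L1)]
\item $\forall x\forall y\,\big(e(x)\to d(y)\lor x\le y\big)$
\item $\forall x\forall y\,\big(x\le y\land(e(y)\to d(y))\to d(x)\big)$
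\item $\forall p\forall n\forall\bar a\,\Big(\forall y\big(S_\psi(y;p,n,\bar a)\lor d(y)\big)\to\exists x\big(S_\psi(x;p,n,\bar a)\land e(x)\big)\Big)$
\end{enumerate}
Define $\alpha^\sharp$ to be
$$
\mathit{Dec}\land(\Theta\land\alpha)^\circ\land\mu\ \to\ \forall x\,\big(W(x)\land O(x)\to d(x)\big).
$$

(1) Let $A\models\Theta\land\alpha$ with $W^A=(F,w)$. Take the model over $F$ with universe $A$ in which the symbols of $\Theta\land\alpha$ are interpreted at every point as in $A$, and $E$ is identity. For $x\in F$, let $e(x)$ be true at $v$ iff $x\le v$, and $d(x)$ be true at $v$ iff $v\not\le x$. For other $x$ let both be false. Then (L1) holds by transitivity. For (L2), if $d(x)$ is false at $v$ and $x\le y$, then $v\le y$, and at the point $y$ we have $e(y)$ true and $d(y)$ false. For (L3), if the antecedent is true at $v$, then $S_\psi(v;p,n,\bar a)$ holds because $d(v)$ is false at $v$, and $v$ witnesses the consequent. As $d(w)$ is false at $w$, so is $\alpha^\sharp$.

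(2) Suppose $\alpha^\sharp$ is not valid in $F$. Then some model over $F$ with countable universe has a point $u$ at which the antecedent of $\alpha^\sharp$ is true, and an individual $c$ for which $W(c)$ and $O(c)$ are true at $u$ but $d(c)$ is not. By $\mathit{Dec}$, the symbols of $(\Theta\land\alpha)^\circ$ have the same interpretation at all $v\ge u$, and formulas built from them are evaluated classically there. Dividing by $E$ gives a countable model $A$ of $\Theta\land\alpha$, which is deep by hypothesis.

For $v\ge u$, let $I_v$ be the set of elements of $W^A$ having a representative $x$ with $e(x)$ true at $v$, and $J_v$ the set of those having a representative $y$ with $d(y)$ false at $v$. The sets $I_v$ increase with $v$, and the chosen point of $W^A$ belongs to $J_u$. From (L1)--(L3) we get:
\begin{enumerate}[(A)]
\item if $x\in I_v$ and $y\in J_v$, then $x\le y$;
\item if $x\in J_v$ and $x\le y$ in $W^A$, then $y\in I_{v'}\cap J_{v'}$ for some $v'\ge v$;
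\item if a set $\{x\in W^A:A\models S_\psi(x;p,n,\bar a)\}$ includes $J_v$, then it meets $I_v$.
\end{enumerate}

Carry out the construction of Lemma \ref{deep} with a third kind of task: a triple $(v,\psi,\bar a)$, where $v\ge u$, $\psi$ is a subformula of $\ph$, and $\bar a$ is a tuple from $A$ matching the free variables of $\psi$. There are still only countably many tasks, because $F$ is countable. Suppose this is the $j$-th task and $\bar a$ lies in $[p_j]$. Put
$$
S=\{x\in W^A:A\models S_\psi(x;p_j,n_{j+1},\bar a)\}.
$$
If there is an $x\in S\cap I_v$, let $p_{j+1}$ be a witness to $x\in S$, so that $[p_{j+1}]\models T_\psi(x,\bar a)$. If not, then by (C) there is a $y\in J_v-S$. Use clause (v)(a) of $\Theta$ to choose $p_{j+1}$ with $y\in[p_{j+1}]$. Since $y\notin S$, we have $[p_{j+1}]\models\neg T_\psi(y,\bar a)$.

The result is a model $\M'$ over the poset $W^A$, with universe $U$ say, in which $\ph$ is false at the chosen point. By an \emph{instance} we mean a subformula of $\ph$ with elements of $U$ assigned to its free variables. Say that $v\ge u$ \emph{accepts} an instance if it is true in $\M'$ at some member of $I_v$, and \emph{rejects} it if it is false in $\M'$ at some member of $J_v$. The new tasks ensure that each instance is accepted or rejected by $v$. By (A) and the persistence of truth, an accepted instance is true throughout $J_v$, and so is not also rejected.

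Define a model $\M$ over $F$ with universe $U$ by making an atomic formula true at $v$ iff $v\ge u$ and it is true in $\M'$ at some member of $I_v$. Such truth persists upwards. We show by induction that for $v\ge u$, the instances accepted by $v$ are true at $v$ in $\M$, and those rejected are false. This is clear for atomic formulas and $\bot$. The truth of a conjunction, disjunction or quantified formula at a point depends only on the truth of its immediate instances at that same point, since the universe is constant. So in these cases a point witnessing acceptance or rejection also witnesses the acceptance or rejection of the immediate instances required.

Now let $v$ accept $\psi_1\to\psi_2$, as witnessed by $x\in I_v$. Suppose that at some $v'\ge v$, $\psi_1$ is true and $\psi_2$ is false in $\M$. By the induction hypothesis $v'$ accepts $\psi_1$ and rejects $\psi_2$. So in $\M'$ there is a $y\in J_{v'}$ at which $\psi_2$ is false and $\psi_1$ is true. But $x\in I_{v'}$, so $x\le y$ by (A), contradicting the truth of $\psi_1\to\psi_2$ at $x$. Hence $\psi_1\to\psi_2$ is true at $v$.

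Finally let $v$ reject $\psi_1\to\psi_2$, as witnessed by $x\in J_v$. Then in $\M'$ there is a $y\ge x$ at which $\psi_1$ is true and $\psi_2$ is false. By (B), $y\in I_{v'}\cap J_{v'}$ for some $v'\ge v$. This $v'$ accepts $\psi_1$ and rejects $\psi_2$, so by the induction hypothesis $\psi_1\to\psi_2$ is false at $v$.

That completes the induction. Since $u$ rejects $\ph$, the sentence $\ph$ is false at $u$ in $\M$, contradicting its validity in $F$.
\end{proof}

\begin{theorem}\label{mainint}
Theorem \ref{main} holds for the intuitionistic language. In particular, if the constant-domain predicate logic of a class of countable posets is axiomatisable, then its frames form an elementary class, and it is strongly complete over them.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{main}, using Lemma \ref{keyint} and adding the axioms for posets to $\Sigma$. Then apply Lemma \ref{basic}(2).
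\end{proof}

Ono asked whether every Kripke complete intermediate predicate logic is strongly Kripke complete, and Takano and Skvortsov found counterexamples (see \cite{Skv18}). One of them is the constant-domain logic of the posets of finite height. Theorem \ref{mainint} shows that among the constant-domain logics of classes of countable posets, no counterexample can be axiomatisable.

\section{Uncountable frames and expanding domains}\label{sec:limits}

We finish by showing that both hypotheses of Theorem \ref{main} are needed, even for the weaker conclusion that an axiomatisable logic is the logic of \emph{some} elementary class. The first example lies inside the real line.

\begin{theorem}\label{uncountable}
Let $\CC$ be the class of uncountable dense subsets of $\R$, ordered as usual. Then $\Log(\CC)$ is axiomatisable, but is not the logic of any elementary class of frames.
\end{theorem}

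\begin{proof}
Up to isomorphism, $\CC$ consists of the uncountable dense linear orders without endpoints that have a countable dense subset. So the existence of a counter-model to $\ph$ over a member of $\CC$ is equivalent to the satisfiability of a sentence, computable from $\ph$, of first-order logic with the quantifier ``there exist uncountably many''. The valid sentences of that logic are recursively enumerable \cite{Kei}. Hence so is $\Log(\CC)$.

Let $\beta$ say that $(W,<)$ is a dense linear order without endpoints. Let $\iota$ say, using a new relation, that each element of $W$ is assigned a non-empty open interval of $W$, with distinct elements receiving disjoint intervals. By Lemma \ref{name}, $\beta^\dagger$ is satisfiable over $\CC$. But $(\beta\land\iota)^\dagger$ is not, since a family of disjoint non-empty open intervals in a dense subset of $\R$ is countable.

Suppose $\Log(\CC)=\Log(\KK)$ with $\KK$ elementary. By Lemma \ref{basic}(3), $\beta^\dagger$ is true at a point $u$ of a model with countable universe over a member of $\KK$. In the classical structure at $u$, divided by $E$, the order $(W,<)$ is isomorphic to $\Q$. So the new relation can be interpreted at $u$, compatibly with $E$, in such a way that $\iota$ holds. This makes $(\beta\land\iota)^\dagger$ true at $u$, a contradiction.
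\end{proof}

For the second example we use the setting of \cite{RS}. There is one modality, and there is no identity, constant or function symbol. A model with \emph{expanding domains} gives each point $v$ a non-empty domain $D_v$, with $D_v\sub D_{v'}$ when $vRv'$. Predicates and quantifiers at $v$ are interpreted over $D_v$. Such models are again classical structures, and Lemma \ref{basic} applies to them.

Graphs will be non-empty and simple, with no isolated vertices. For a graph $G$, let $F(G)$ be the frame whose points are a root, the edges of $G$ and the vertices of $G$. The successors of the root are the edges, the successors of an edge are its two ends, and vertices have no successors. Up to isomorphism, the frames $F(G)$ are defined by a first-order sentence.

By a theorem of Erd\H{o}s \cite{Erd}, for each $n\ge2$ there is a finite graph $G_n$ whose girth and chromatic number both exceed $n$. By searching we can make $n\mapsto G_n$ computable. Our use of these graphs to defeat first-order definability follows Goldblatt, Hodkinson and Venema \cite{GHV}.

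\begin{theorem}\label{expanding}
Let $\CC$ consist of the frames $F(G_n)$ for $n\ge2$, and the frames $F(G)$ for which $G$ is countable and contains a triangle. The expanding-domain logic $\Lambda$ of $\CC$ is axiomatisable, but is not the expanding-domain logic of any elementary class of frames.
\end{theorem}

\begin{proof}
The formula $\kappa=\lozenge\top\land\Box(\lozenge p\land\lozenge\neg p)$ is satisfiable over $F(G)$ iff $G$ is $2$-colourable, so $\neg\kappa\in\Lambda$. Suppose $\Lambda$ is the logic of an elementary class $\KK$. Take a letter $p_s$ for each point $s$ of $F(G_n)$. There is a formula saying that the letter of the root is true now, and that at each point at most two steps away exactly one letter $p_s$ is true, with $\lozenge p_{s'}$ true there for each successor $s'$ of $s$, and $\Box\bigvee_{sRs'}p_{s'}$ true as well. This formula is satisfiable over $\CC$, hence at a point $w_n$ of some $H_n\in\KK$. The letters define a p-morphism from the subframe generated by $w_n$, which consists of the points at most two steps away, onto $F(G_n)$.

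A non-principal ultraproduct $(H,w)$ of the $(H_n,w_n)$ has $H\in\KK$. By \L o\'s's theorem, the subframe generated by $w$ maps p-morphically onto $F(G)$, where $G$ is the ultraproduct of the $G_n$. This graph has no cycles, so it is $2$-colourable. Therefore $\kappa$ is satisfiable over $H$, a contradiction.

It remains to enumerate $\Lambda$. For a list $\bar\psi=\psi_1(\bar x),\dots,\psi_l(\bar x)$ of formulas without modalities, put
$$
\varepsilon_{\bar\psi}\ =\ \forall\bar x\,\lozenge\bigwedge_{1\le i\le l}(\Box\psi_i\lor\Box\neg\psi_i).
$$
At the root of $F(G)$ this says that for any parameters, the ends of some edge agree on all the $\psi_i$. So it is true at the root of every model over $F(G)$ when the chromatic number of $G$ exceeds $2^l$.

\medskip\noindent
\emph{Claim.} Let $\ph$ be a sentence. If each $\ph\land\varepsilon_{\bar\psi}$ is satisfiable at the root of some $F(G)$, then $\ph$ is satisfiable at the root of $F(G')$ for some countable $G'$ containing a triangle.

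\medskip
To prove this, restrict attention to the predicate symbols of $\ph$. Finitely many sentences $\varepsilon_{\bar\psi}$ are implied by a single one, obtained by joining the lists after making their variables disjoint. So by compactness there is a countable model $\M$ over some $F(G)$ whose root satisfies $\ph$ and every $\varepsilon_{\bar\psi}$. Let $D$ be the domain of that root. By compactness again, $\M$ has an elementary extension $\M^*$ containing an edge $s$ whose ends $u_0,u_1$ satisfy the same modality-free formulas with parameters from $D$.

Let $B_0$ and $B_1$ be the classical structures at $u_0$ and $u_1$. Take their identity-free elementary diagrams, sharing only the constants for $D$. The union is consistent, since the existential closure of any finite part of one diagram, with respect to its unshared constants, holds in the other structure. So there is a structure $B$ with maps $f_j:B_j\to B$, for $j=0,1$, that agree on $D$ and preserve all identity-free formulas.

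Add to $G$ a disjoint triangle, with vertices $v_i$ and edges $s_i=\{v_i,v_{i+1}\}$, indexed modulo $3$. Extend $\M$ to it as follows. At $s_i$ put a copy of the classical structure at $s$, with domain $D_i$, where the copying fixes $D$ and the three sets $D_i$ overlap only in $D$. Give $v_i$ the domain $D_i\cup D_{i-1}\cup B$, with $B$ disjoint from the other two parts. Map this domain onto $B$ by using $f_0$ on the copy $D_i$, $f_1$ on the copy $D_{i-1}$, and the identity on $B$. Interpret the predicates at $v_i$ by taking inverse images under this map. Being onto, the map preserves all identity-free formulas.

Thus, with parameters from $D_i$, the vertex $v_i$ satisfies the same modality-free formulas as $u_0$ does with the corresponding parameters, and $v_{i+1}$ the same as $u_1$. This extends to modal formulas, as vertices have no successors. By induction on formulas, $s_i$ satisfies the same modal formulas as $s$ with corresponding parameters. Now if $\Box\psi$, with parameters from $D$, is true at the root of $\M$, then it is true at the root of $\M^*$. So $\psi$ is true at $s$, and hence at each $s_i$. Truth at the old edges and the domain of the root are unchanged. It follows by induction that adding the triangle changes no truth value at the root. This proves the Claim.

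\medskip
We now show that $\neg\ph\in\Lambda$ iff both of the following hold.
\begin{enumerate}[(a)]
\item $\neg\ph$ is valid in every $F(G)$ for which $G$ contains a triangle.
\item For some list $\bar\psi$, of length $l$ say, $\ph\land\varepsilon_{\bar\psi}$ is not satisfiable at the root of any $F(G)$, and $\neg\ph$ is valid in $F(G_n)$ for $2\le n<2^l$.
\end{enumerate}
If $\neg\ph\in\Lambda$, then (a) holds by Lemma \ref{basic}(3), and (b) by the Claim. Conversely, assume (a) and (b), and let $n\ge2^l$. Then $\varepsilon_{\bar\psi}$ is true at the root of every model over $F(G_n)$, so $\ph$ is false there. Any other point of $F(G_n)$ generates a subframe that also occurs as a generated subframe in the frame of a triangle, so $\ph$ is false there by (a). Hence $\neg\ph\in\Lambda$.

Conditions (a) and (b) are recursively enumerable, by the classical completeness theorem. Therefore so is $\Lambda$.
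\end{proof}

By Corollary \ref{conseq}(1), the constant-domain logic of this same class is not axiomatisable, since $\neg\kappa$ fails in an ultraproduct of the $F(G_n)$.

One question remains open. If the constant-domain logic of an arbitrary class of frames is axiomatisable, must its propositional fragment be canonical? The answer is yes for countable frames by Corollary \ref{conseq}, and for flows of any size by Theorem \ref{linear} and Fine's theorem. We do not know the answer in general.

\end{document}
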